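# Stochastic Optimization in Continuous Optimal Transport: Polynomial Complexity and Minimax Bounds for Log-Concave Targets

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Optimal Transport (OT) map from the standard Gaussian measure on $\mathbb R^d$ to an arbitrary log-concave measure. Stochastic Gradient Descent (SGD) is known to avoid the curse of dimensionality for discrete targets, while general guarantees for continuous targets require exponentially many samples. We show that, at any fixed relative accuracy $\varepsilon$, the log-concave problem is polynomial in $d$, with no smoothness, compactness or strong convexity assumption. Averaged projected SGD computes the map in $d^{O(\varepsilon^{-7})}$ operations from noisy evaluations of a score function. If the target is only sampled, $d^{O(\varepsilon^{-3/2})}$ samples suffice. In both models, $d^{\tilde\Omega(\varepsilon^{-2/3})}$ observations are necessary. The upper bounds rest on dimension-free Sobolev estimates for the Brenier potential.

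## 1 Introduction

Generative modeling and multivariate quantiles both call for the OT map from a Gaussian measure to a high-dimensional target. A common approach replaces the target by $M$ atoms and solves the resulting semi-discrete problem by SGD. Genans, Godichon-Baggioni, Vialard and Wintenberger [1] proved that this recovers the semi-discrete map at the rate $n^{-1/2}$, which is minimax optimal [1, 2].

This moves the curse of dimensionality into the number of atoms. By Shannon's rate–distortion bound, a map with $M$ values has mean squared error at least $dM^{-2/d}$ even when the true map is the identity. Approximating a continuous target in this way requires $M$ exponential in $d$.

The theory for continuous targets meets the same obstacle. For Lipschitz maps, the minimax squared error in fixed dimension $d\ge3$ is $n^{-2/d}$ up to logarithms [3]. The bounds for strongly log-concave, log-smooth measures in [4] have the same order. They say nothing until $n$ is exponential in $d$. Faster rates are known under smoothness of order $d$ [5] or for special classes of potentials [6]. Log-concavity does not prevent exponential sample complexity for density estimation in Hellinger distance [7].

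Two questions follow.

(i) Can SGD compute the OT map to a general log-concave target in time polynomial in $d$?

(ii) Can this map be estimated from polynomially many samples?

**Contributions.** We answer both positively at every fixed relative accuracy. Targets are normalized by $\mathbb E|Y|^2\le d$, and *accuracy $\varepsilon$* means mean squared error at most $\varepsilon^2d$. The main tool is Theorem 3.1, which bounds the second and third derivatives of the Brenier potential by the variance of the target. It places every such map near a ball of polynomial vector fields whose degree does not depend on $d$. This ball is the projection set for SGD, and it also controls the statistical complexity. Table 1 collects the results.

**Table 1.** Complexity at accuracy $\varepsilon$. Lower bounds are for fixed $\varepsilon$ and large $d$.

| Quantity | Access to the target | Sufficient | Necessary [Th 5.3] |
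|---|---|---|---|
| OT map | noisy score | time $d^{O(\varepsilon^{-7})}$ [Th 4.2] | $d^{\tilde\Omega(\varepsilon^{-2/3})}$ queries |
| OT map | samples | $d^{O(\varepsilon^{-3/2})}$ [Th 5.1] | $d^{\tilde\Omega(\varepsilon^{-2/3})}$ |
| Target, in $W_2$ | samples | $d^{O(\varepsilon^{-1})}$ [Th 5.1] | $d^{\tilde\Omega(\varepsilon^{-2/3})}$ |
| $W_2$ between two unknown targets | samples | $d^{O(\varepsilon^{-1})}$ [Cor 5.2] | not addressed |

The closest statistical work is by Bizeul and Klartag [8]. They use polynomial approximation to learn Lipschitz functions from labelled data with subexponentially many samples. Here the data are unlabelled and the map need not be Lipschitz.

Kolesnikov [9] obtained Sobolev bounds from the differentiated Monge–Ampère equation for strongly log-concave targets. We test that equation against a power of the Hessian and close the estimate with a Poincaré inequality. This device comes from work on moment maps and the thin-shell problem [10, 11]. We have not seen Theorem 3.1 stated for Brenier maps, but the device is not ours.

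## 2 Background

### 2.1 Optimal transport

Let $\gamma=N(0,I_d)$, $X\sim\gamma$ and $d\ge2$. For $\nu$ with finite second moment, Brenier's theorem gives a convex $\phi_\nu$ whose gradient $T_\nu$ pushes $\gamma$ to $\nu$. This is the **OT map**. We normalize $\mathbb E\phi_\nu(X)=0$.

We write $|\cdot|$ for the Euclidean or Hilbert–Schmidt norm, and $\|F\|^2=\mathbb E|F(X)|^2$. The letters $c,C$ denote universal constants.

Let $F=\sum_kF^{(k)}$ be the decomposition into Hermite chaoses, and let $\Pi_j$ be the projection onto degrees at most $j$. Then
$$\|DF\|^2=\sum_kk\|F^{(k)}\|^2,\qquad \|D^2F\|^2=\sum_kk(k-1)\|F^{(k)}\|^2. \tag{1}$$

We use three known results.

**(F1) Contraction and regularity** [12, 13]. The OT map from $e^{-U}$ to $e^{-V}$ is $\sqrt{\beta/\alpha}$-Lipschitz if $D^2U\preceq\beta I$ and $D^2V\succeq\alpha I$. The OT map between smooth positive densities on $\mathbb R^d$ is a smooth diffeomorphism.

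**(F2) Stability of potentials** ([14]; see also [15]). For all $\nu,\rho$ with finite second moments, $\|\phi_\nu-\phi_\rho\|\le W_2(\nu,\rho)$.

**(F3) Moment comparison** [16]. If $Y$ is $\alpha$-strongly log-concave, then the even centered moments of $\langle a,Y\rangle$ are at most those of $N(0,|a|^2/\alpha)$.

### 2.2 Stochastic approach

For $0<s\le1$ and log-concave $\nu$, write $\nu_s=\nu*N(0,sI)=e^{-V_s}$. Then $0\preceq D^2V_s\preceq I/s$.

Our algorithm sees $\nu$ through the following oracle:
$$\text{given }y,\text{ draw } Y'\sim Z_y^{-1}e^{-|y-y'|^2/2s}\,\nu(dy')\ \text{ and return }\ G(y)=(y-Y')/s. \tag{2}$$
Here $Z_y$ is a normalizing constant. The output has mean $\nabla V_s(y)$ and, by (F3), total variance at most $d/s$. Our upper bound uses only these two properties, so the exact score of $\nu_s$ works as well. We count a call as one operation. Standard samplers implement it approximately in polynomial time from a density or membership oracle [17].

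## 3 Projected Stochastic Gradient Descent on the Continuous OT Problem

### 3.1 Localizing a projection set

**Theorem 3.1 (Dimension-free regularity).** *Let $\nu$ be log-concave with covariance $\Sigma$. Then*
$$\|D^2\phi_\nu\|^2\le\tfrac32\operatorname{tr}\Sigma,\qquad \|D^3\phi_\nu\|^2\le\tfrac12\operatorname{tr}\Sigma,\qquad \mathbb E\operatorname{tr}\big[(D^2\phi_\nu)^4\big]\le38\,|\Sigma|_{\rm op}\operatorname{tr}\Sigma .$$

The theorem covers uniform measures on convex bodies. It also covers products of exponential laws, whose OT maps are not Lipschitz.

**Corollary 3.2.** *Let $\nu$ be as above, let $j\ge1$, and let $\rho$ have finite second moment. Then*
$$\|T_\nu-\Pi_jT_\nu\|^2\le\frac{\operatorname{tr}\Sigma}{2j(j+1)},\qquad \|D(T_\nu-\Pi_jT_\nu)\|^2\le\frac{\operatorname{tr}\Sigma}{2j}, \tag{3}$$
$$\|\Pi_jT_\rho-T_\nu\|^2\le(j+1)W_2^2(\rho,\nu)+\frac{\operatorname{tr}\Sigma}{2j(j+1)}. \tag{4}$$

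*Proof.* The bounds (3) follow from (1) and the bound on $D^3\phi_\nu$. For $u=\phi_\rho-\phi_\nu$ we have
$$\|\Pi_j\nabla u\|^2=\sum_{k\le j+1}k\|u^{(k)}\|^2\le(j+1)\|u\|^2.$$
Now (F2) and orthogonality give (4). ∎

Fix $K\ge1$. With $h_\alpha$ the normalized Hermite polynomials, the fields
$$e_\alpha=\nabla h_\alpha/\sqrt{|\alpha|},\qquad 2\le|\alpha|\le K+1,$$
are orthonormal in $L^2(\gamma)$. They span the centered polynomial gradient fields of degree at most $K$, and their number is $N\le(d+1)^{K+1}$. The **projection set** $\mathcal C$ is the ball of radius $r$ in this span, with $r$ chosen in Assumption A.

### 3.2 The objective and the algorithm

Minimizing $\mathrm{KL}(F_\#\gamma\,|\,\nu_s)$ over gradients of convex functions is a convex problem, with integrand $V_s(F)-\log\det DF$. Polynomial versions of this problem were proposed in [18, 19]. A polynomial field need not be monotone, so we extend $-\log\det$ to all symmetric matrices:
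$$\Psi(A)=\max_{P\succ0}\Big\{-\operatorname{tr}(PA)+\log\det P+d-\tfrac s2\big|(P-s^{-1/2}I)_+\big|^2\Big\}. \tag{5}$$

The maximizer $P(A)$ acts on the eigenvalues of $A$. It sends $\lambda\ge\sqrt s$ to $1/\lambda$, and any other $\lambda$ to the positive root of $sp^2+(\lambda-\sqrt s)p=1$. In particular, $\Psi(A)=-\log\det A$ when $A\succeq\sqrt s\,I$.

The scalar function $-\log p+\frac s2(p-s^{-1/2})_+^2$ is $s$-strongly convex. Hence $\Psi$ is convex, and its gradient $-P(A)$ is $1/s$-Lipschitz in Hilbert–Schmidt norm. We minimize
$$\mathcal J(F)=\mathbb E\big[V_s(F(X))+\Psi(DF(X))\big].$$

> **Algorithm 1 (PSGD).** Set $F_0=0$ and $\eta=s/(3^KK\sqrt{Nn})$. For $t=0,\dots,n-1$:
>
> 1. Draw $x\sim\gamma$ and call the oracle at $F_t(x)$.
> 2. For each $\alpha$, set $g_\alpha=\langle G(F_t(x)),e_\alpha(x)\rangle-\operatorname{tr}\big[P(DF_t(x))\,De_\alpha(x)\big]$.
> 3. Set $F_{t+1}=\mathrm{Proj}_{\mathcal C}\big(F_t-\eta\sum_\alpha g_\alpha e_\alpha\big)$.
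>
> Return $\bar F_n=\frac1n\sum_{t<n}F_t$.

The projection rescales a coefficient vector. One iteration costs $N\,\mathrm{poly}(d,K)$ operations, and no sample is stored.

## 4 Convergence Analysis of PSGD

**Assumption A.** The target $\nu$ is log-concave and centered, with $\Sigma\preceq I$. We know a number $m\in[\operatorname{tr}\Sigma,\operatorname{tr}\Sigma+sd]$, and we set $r^2=m+sd$.

For an isotropic target, one takes $m=d$.

### 4.1 Properties of the objective

Write $T_s=T_{\nu_s}$ and $\mathcal E(F)=\mathcal J(F)-\mathcal J(T_s)$. The curvature of $\mathcal J$ degenerates where $DF$ is large. The next lemma replaces strong convexity by a growth bound on $\mathcal C$ with an explicit constant.

**Lemma 4.1.** *Under Assumption A, $\Pi_KT_s\in\mathcal C$ and $\mathcal E(\Pi_KT_s)\le d/(sK)$. Every $F\in\mathcal C$ satisfies $\mathcal E(F)\ge0$ and*
$$\|F-T_s\|^2\le sd+36\sqrt{d\,\mathcal E(F)}.$$

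### 4.2 Convergence rate

**Theorem 4.2.** *Under Assumption A, run Algorithm 1 with $s=K^{-3/7}$ and $n\ge9^KK^4N$. Then*
$$\mathbb E\|\bar F_n-T_\nu\|^2\le C\,d\,K^{-2/7}.$$
*In particular, accuracy $\varepsilon\in(0,1)$ is reached in $d^{O(\varepsilon^{-7})}$ operations.*

The error is measured against the unregularized map $T_\nu$. The bound involves no condition number or support radius.

## 5 Minimax Estimation of the OT Map and Cost

Let $\mathcal L_d$ be the class of log-concave laws on $\mathbb R^d$ with $\mathbb E|Y|^2\le d$. We now observe only $n$ i.i.d. samples from an unknown $\nu\in\mathcal L_d$. Put $\kappa=\log n/\log d$.

**Theorem 5.1 (Upper bounds).** *For all $n,d\ge2$, there are estimators $\hat\nu$ and $\hat T$ such that, for every $\nu\in\mathcal L_d$,*
$$\mathbb EW_2^2(\hat\nu,\nu)\le C\,d\,\kappa^{-2},\qquad \mathbb E\|\hat T-T_\nu\|^2\le C\,d\,\kappa^{-4/3}.$$

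The triangle inequality gives the corresponding result for the cost.

**Corollary 5.2.** *Given $n$ samples from each of two unknown laws $\mu,\nu\in\mathcal L_d$,*
$$\mathbb E\,|W_2(\hat\mu,\hat\nu)-W_2(\mu,\nu)|^2\le C\,d\,\kappa^{-2}.$$

The degree of the polynomial in $d$ must grow as a power of $1/\varepsilon$.

**Theorem 5.3 (Lower bound).** *There is a universal $d_0$ such that, for $d\ge d_0$ and $d\le n\le\exp(d^{1/3})$,*
$$\inf_{\hat T}\sup_{\nu\in\mathcal L_d}\mathbb E\|\hat T-T_\nu\|^2\ge\frac{c\,d}{\kappa^3\log^2(e\kappa)}.$$
*The same bound holds for the loss $W_2^2(\hat\nu,\nu)$. It also holds for algorithms making $n$ adaptive calls to the oracle (2), even if $\nu$ is centered, $\Sigma\preceq I$, and $\operatorname{tr}\Sigma$ is known to within $4$.*

## 6 Conclusion and Discussion

For a Gaussian source and log-concave targets, the sample complexity and the oracle complexity of the OT map are both $d^{(1/\varepsilon)^{\Theta(1)}}$, for small fixed $\varepsilon$ and large $d$. Log-concavity alone therefore removes the exponential dependence on dimension, whereas discretizing the target does not.

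**Future directions.** The powers of $\varepsilon$ in Table 1 do not match, and the running time in Theorem 4.2 is too large to be practical. The estimator of Theorem 5.1 searches over a very large finite set, and we do not know a polynomial-time estimator that uses samples alone. Our results on maps also require a Gaussian source.

# Appendix

## A Proof of Theorem 3.1

First suppose $\nu=e^{-V}$, with $V$ smooth and $\alpha I\preceq D^2V\preceq\beta I$ for some $\alpha,\beta>0$. Write $\phi=\phi_\nu$, $T=\nabla\phi$ and $H=D^2\phi$. By (F1), applied to $T$ and its inverse, $\phi$ is smooth and both $H$ and $H^{-1}$ are bounded.

**The differentiated equation.** The Monge–Ampère equation reads
$$\log\det H=V(T)-|x|^2/2+\text{const}.$$
Define $Lf=\operatorname{tr}(H^{-1}D^2f)-\langle\nabla V(T),\nabla f\rangle$. Differentiating the equation once gives
$$\operatorname{tr}(H^{-1}\partial_iH)=(H\nabla V(T))_i-x_i.$$
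Together with the symmetry of $D^3\phi$, this implies
$$Lf=\gamma^{-1}\operatorname{div}(\gamma H^{-1}\nabla f), \tag{6}$$
where $\gamma$ also denotes the Gaussian density. Differentiating again gives
$$LH_{ij}=\operatorname{tr}(H^{-1}\partial_iH\,H^{-1}\partial_jH)+(H\,D^2V(T)\,H)_{ij}-\delta_{ij}. \tag{7}$$

For $q\in\{2,4\}$, let $g=\operatorname{tr}(H^{q+1})/(q+1)$. At a given point, choose coordinates in which $H=\mathrm{diag}(\lambda_i)$. Then
$$\partial_k(H^q)_{ij}=S_q(\lambda_i,\lambda_j)\,\phi_{ijk},\qquad S_q(a,b)=\sum_{l=0}^{q-1}a^lb^{q-1-l}.$$
The chain rule, (7) and $D^2V\succeq0$ yield
$$Lg\ge\Gamma_q-\operatorname{tr}H^q,\qquad \Gamma_q=\sum_{i,j,k}\phi_{ijk}^2\Big[\frac{S_q(\lambda_i,\lambda_j)}{\lambda_k}+\frac{\lambda_k^q}{\lambda_i\lambda_j}\Big].$$

Let $\chi_R=\chi(\cdot/R)$ be a smooth cutoff. The function $g$ is bounded and $|\nabla V(T)|$ grows at most linearly. Hence (6) gives $\mathbb E[\chi_RLg]=\mathbb E[g\,L\chi_R]\to0$. By Fatou's lemma,
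$$\mathbb E\,\Gamma_q\le\mathbb E\operatorname{tr}H^q. \tag{8}$$

Since $\phi_{ijk}$ is symmetric, we may average the bracket in $\Gamma_q$ over permutations of $(a,b,c)=(\lambda_i,\lambda_j,\lambda_k)$. Below, $\sum$ denotes a cyclic sum over these three variables.

**The case $q=2$.** By AM–GM, the averaged bracket satisfies
$$\frac13\Big(\sum\frac{a+b}c+\sum\frac{c^2}{ab}\Big)\ge\frac{6+3}3=3.$$
So (8) gives $3\|D^3\phi\|^2\le\|H\|^2$.

Gaussian integration by parts gives $\mathbb EH=\mathbb E[(T-\mathbb ET)X^\top]$. Bessel's inequality then gives $(\mathbb EH)^2\preceq\Sigma$. By the Gaussian Poincaré inequality,
$$\|H\|^2\le|\mathbb EH|^2+\|D^3\phi\|^2\le\operatorname{tr}\Sigma+\tfrac13\|H\|^2.$$
This proves the first two bounds.

**The case $q=4$.** Three times the averaged bracket equals
$$\sum\Big(\frac{a^3}b+\frac{b^3}a\Big)+\sum a^2\Big(\frac bc+\frac cb\Big)+\frac{a^5+b^5+c^5}{abc}.$$
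Each of the first two sums is at least $2\sum a^2$. The last term is at least $\sum a^2$, because $\sum a^5\ge\frac13\sum a^3\sum a^2\ge abc\sum a^2$. The total is therefore at least $5\sum a^2$.

On the other hand, $|D(H^2)|^2$ is the sum of the terms $\phi_{ijk}^2(\lambda_i+\lambda_j)^2$, and $\sum(a+b)^2\le4\sum a^2$. Thus $|D(H^2)|^2\le\frac45\Gamma_4$. The Poincaré inequality and (8) give
$$\mathbb E\operatorname{tr}H^4\le|\mathbb EH^2|^2+\tfrac45\,\mathbb E\operatorname{tr}H^4.$$

Let $H'$ be an independent copy of $H$. Expand both matrices in their eigenbases and use $2a^2b^2\le a^3b+ab^3$. This gives
$$|\mathbb EH^2|^2=\mathbb E\operatorname{tr}(H^2H'^2)\le\mathbb E\operatorname{tr}(H^3H')\le|\Sigma|_{\rm op}^{1/2}\,\mathbb E\operatorname{tr}H^3\le|\Sigma|_{\rm op}^{1/2}\,\|H\|\,(\mathbb E\operatorname{tr}H^4)^{1/2}.$$
Hence $\mathbb E\operatorname{tr}H^4\le25|\Sigma|_{\rm op}\|H\|^2\le38|\Sigma|_{\rm op}\operatorname{tr}\Sigma$.

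**General targets.** The probability measures proportional to $e^{-|y|^2/l}\,(\nu*N(0,I/l))$ satisfy the preceding hypotheses. They converge to $\nu$ in $W_2$ as $l\to\infty$, so their covariances converge too. By (F2), their potentials converge to $\phi_\nu$ in $L^2(\gamma)$. The three bounds pass to the limit by weak lower semicontinuity of norms. ∎

## B Proofs of the Convergence Rate of PSGD

### B.1 Proof of Lemma 4.1

Write $H=DT_s$. By (F1), $T_s$ is smooth and $H\succeq\sqrt s\,I$. The covariance of $\nu_s$ is at most $2I$, so Theorem 3.1 gives
$$\|H\|^2\le3d,\qquad \mathbb E\operatorname{tr}H^4\le152\,d.$$
The field $T_s$ is centered, and Assumption A gives
$$\|T_s\|^2\le r^2\le\|T_s\|^2+sd. \tag{9}$$
In particular, $\Pi_KT_s\in\mathcal C$.

**Stationarity.** Identity (6) also holds for the target $\nu_s$. It gives $\mathbb E\,Lu=0$ for smooth compactly supported $u$. Since $H^{-1}$ is bounded and $\nabla V_s(T_s)\in L^2(\gamma)$, this extends to every $u$ with two derivatives in $L^2(\gamma)$. For $F\in\mathcal C$, the field $v=F-T_s$ is the gradient of such a function. Therefore
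$$\mathbb E\langle\nabla V_s(T_s),v\rangle=\mathbb E\operatorname{tr}(H^{-1}Dv). \tag{10}$$

**Approximation.** By (10), the first variation of $\mathcal J$ at $T_s$ vanishes. Both $V_s$ and $\Psi$ are convex and $1/s$-smooth, so
$$0\le\mathcal E(F)\le\frac{\|v\|^2+\|Dv\|^2}{2s}.$$
For $F=\Pi_KT_s$, (3) bounds the right side by $d/(sK)$.

**Growth.** Let $(U_t)$ be the Ornstein–Uhlenbeck semigroup, and put $B=\int_0^\infty e^{-t}U_tH\,dt\succeq0$. Expanding in Hermite chaoses, and using that $T_s$ is centered, gives
$$\mathbb E\langle T_s,v\rangle=\mathbb E\operatorname{tr}(B\,Dv). \tag{11}$$
By Jensen's inequality, $\|B\|^2\le3d$ and $\mathbb E\operatorname{tr}B^4\le152d$. Hölder's inequality for Schatten norms then gives $\|H^{1/2}BH^{1/2}\|^2\le152d$.

For $\tau>0$, choose $P=H^{-1}+\tau B$ in (5). Since $H^{-1}\preceq s^{-1/2}I$, monotonicity of eigenvalues gives $|(P-s^{-1/2}I)_+|\le\tau|B|$. Using $\log(1+z)\ge z-z^2/2$ for $z\ge0$, we obtain
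$$\Psi(H+Dv)\ge\Psi(H)-\operatorname{tr}(H^{-1}Dv)-\tau\operatorname{tr}(B\,Dv)-\frac{\tau^2}2\big(|H^{1/2}BH^{1/2}|^2+s|B|^2\big).$$
Add the convexity inequality for $V_s$ and take expectations. By (10) and (11),
$$\mathcal E(F)\ge-\tau\,\mathbb E\langle T_s,v\rangle-\tfrac{155}2\tau^2d.$$
Finally, (9) gives
$$\|v\|^2=\|F\|^2-\|T_s\|^2-2\,\mathbb E\langle T_s,v\rangle\le sd+\frac{2\mathcal E(F)}\tau+155\,\tau d.$$
Optimizing over $\tau$ completes the proof. ∎

### B.2 Proof of Theorem 4.2

The vector $(g_\alpha)$ is an unbiased estimate of the gradient of $\mathcal J$ in the basis $(e_\alpha)$. We first bound its second moment.

The score $\nabla V_s$ is $1/s$-Lipschitz and has mean zero under $\nu_s$. Also $P(\sqrt s\,I)=s^{-1/2}I$. Hence
$$|\nabla V_s(y)|\le\frac{|y|+\sqrt{2d}}s,\qquad |P(A)|\le\frac{|A|+2\sqrt d}s.$$
On $\mathcal C$ we have $\|F\|^2\le3d$ and $\|DF\|^2\le3Kd$. Moreover, $\sum_\alpha\|e_\alpha\|^2=N$ and $\sum_\alpha\|De_\alpha\|^2\le KN$.

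Gaussian hypercontractivity bounds the $L^4$ norm of a vector-valued polynomial of degree at most $K$ by $3^{K/2}$ times its $L^2$ norm. Together with Cauchy–Schwarz, this gives
$$\mathbb E\Big[\sum_\alpha g_\alpha^2\,\Big|\,F_t\Big]\le C\,9^KK^2Nd/s^2.$$

Let $F^*=\Pi_KT_s$. Expand $\|F_{t+1}-F^*\|^2$, use that the projection is nonexpansive, and sum over $t$. By convexity of $\mathcal J$,
$$\mathbb E\,\mathcal J(\bar F_n)-\mathcal J(F^*)\le\frac{r^2}{2\eta n}+\frac{C\eta\,9^KK^2Nd}{2s^2}\le\frac{C\,3^KK\sqrt N\,d}{s\sqrt n}\le\frac{Cd}{sK}.$$
Lemma 4.1 and Jensen's inequality now give
$$\mathbb E\|\bar F_n-T_s\|^2\le sd+Cd\,(sK)^{-1/2}.$$

It remains to remove the smoothing. We have $W_2^2(\nu_s,\nu)\le sd$. Applying (3) and (4) with $j=\lceil s^{-1/3}\rceil$ gives
$$\|T_s-T_\nu\|^2\le2\|T_s-\Pi_jT_s\|^2+2\|\Pi_jT_s-T_\nu\|^2\le Cs^{2/3}d.$$
For $s=K^{-3/7}$, both $s^{2/3}$ and $(sK)^{-1/2}$ equal $K^{-2/7}$. ∎

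## C Minimax Estimation of OT Quantities

### C.1 Proof of Theorem 5.1

Let $K=\lfloor c\kappa\rfloor$ with $c$ small. If $K=0$, take $\hat\nu=\delta_0$ and $\hat T=0$. Assume from now on that $K\ge1$.

**Candidates.** Polynomial maps $\mathbb R^d\to\mathbb R^d$ of degree at most $K$ form a space of dimension at most $d(d+1)^K$. Let $(F_a)_{a\in\mathcal A}$ be a $\sqrt d/K$-net of its $L^2(\gamma)$ ball of radius $\sqrt d$, with
$$\log|\mathcal A|\le d(d+1)^K\log(1+2K).$$
For $c$ small enough, $n\ge K^8\log|\mathcal A|$.

Let $\mathrm{pr}$ be the projection onto the Euclidean ball $\mathbb B$ of radius $R=K\sqrt d$. Put $\rho_a=(\mathrm{pr}\circ F_a)_\#\gamma$ and $\bar\nu=\mathrm{pr}_\#\nu$.

By (3), some index $a_*$ satisfies $\delta:=W_2(\rho_{a_*},\bar\nu)\le2\sqrt d/K$. Borell's inequality $\mathbb E|Y|^4\le C(\mathbb E|Y|^2)^2$ for log-concave laws gives
$$W_2^2(\nu,\bar\nu)\le\mathbb E|Y|^4/R^2\le Cd/K^2.$$

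**Selection.** We use a minimum-distance rule in the style of Birgé and Yatracos. For each pair $(a,b)$, take continuous Kantorovich potentials on $\mathbb B$ with
$$f_{ab}(x)+g_{ab}(y)\le|x-y|^2,\qquad \int f_{ab}\,d\rho_a+\int g_{ab}\,d\rho_b=W_2^2(\rho_a,\rho_b).$$
Define $h_{ab}(z)=\min_{y\in\mathbb B}\{2|z-y|^2-g_{ab}(y)\}$. Its oscillation on $\mathbb B$ is at most $8R^2$. Since $|x-y|^2\le2|x-z|^2+2|z-y|^2$,
$$f_{ab}(x)-2|x-z|^2\le h_{ab}(z)\le2|z-y|^2-g_{ab}(y).$$
Set $D_b(\rho)=\max_a\{\int h_{ab}\,d\rho+\int g_{ab}\,d\rho_b\}$. Integrating against optimal couplings gives, for all $a,b$ and every probability measure $\rho$ on $\mathbb B$,
$$W_2^2(\rho_a,\rho_b)-2W_2^2(\rho,\rho_a)\le D_b(\rho)\le2W_2^2(\rho,\rho_b). \tag{12}$$

Let $\bar\nu_n$ be the empirical measure of the projected samples. Choose $\hat b$ minimizing $D_b(\bar\nu_n)$, and set $\hat\nu=\rho_{\hat b}$. With $Z=\max_{a,b}|\int h_{ab}\,d(\bar\nu_n-\bar\nu)|$, (12) yields
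$$W_2^2(\rho_{a_*},\hat\nu)\le2\delta^2+D_{\hat b}(\bar\nu)\le2\delta^2+D_{a_*}(\bar\nu)+2Z\le4\delta^2+2Z.$$
Hoeffding's maximal inequality gives $\mathbb EZ\le CR^2\sqrt{\log|\mathcal A|/n}\le Cd/K^2$. Therefore $\mathbb EW_2^2(\hat\nu,\nu)\le Cd/K^2$.

For the map, take $\hat T=\Pi_jT_{\hat\nu}$ with $j=\lceil K^{2/3}\rceil$, and apply (4). ∎

### C.2 Proof of Theorem 5.3

Let $K\ge4$ be the smallest even integer with $d^{K/4}\ge8nd$. Then $K\le C\kappa\le d^{1/3}$. Throughout, $d$ exceeds a large universal constant.

**Step 1: a random convex potential.** Let $p$ be the spherical $K$-spin polynomial
$$p(x)=\sum_{i_1,\dots,i_K}\xi_{i_1\dots i_K}\,x_{i_1}\cdots x_{i_K},$$
with i.i.d. standard Gaussian coefficients. Its covariance is $\mathbb E\,p(x)p(x')=\langle x,x'\rangle^K$. Define
$$Z=\sup_{x,v\text{ orthonormal}}\ \max\Big\{|p(x)|,\ \frac{|\partial_vp(x)|}{\sqrt K},\ \frac{|\partial_v^2p(x)|}K\Big\}.$$
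For fixed $x,v$, the three normalized Gaussian variables have variance at most $2$.

By Banach's theorem, a symmetric multilinear form on a Euclidean space has the same norm as its polynomial. So $D^lp$ has operator norm at most $K^lZ$ on the unit ball, and the three variables are $CK^2Z$-Lipschitz in $(x,v)$. Thus $Z$ is at most twice the maximum over a $cK^{-2}$-net, which has at most $(CK^2)^{2d}$ points. A union bound gives, for $M=C_1\sqrt{d\log K}$ with $C_1$ universal,
$$\mathbb P(Z>M)\le e^{-d},\qquad \mathbb EZ^2\le M^2.$$

On the event $\Omega=\{Z\le M\}$, the function $2M|x|^K+p(x)$ is convex. To see this, take $|x|=1$ and $w=ax+v$ with $v\perp x$. By homogeneity,
$$|\partial_w^2p(x)|\le M\big(a^2K(K-1)+2|a|(K-1)\sqrt K\,|v|+K|v|^2\big)\le2M\big(a^2K(K-1)+K|v|^2\big).$$
The last expression equals $2M\,\partial_w^2|x|^K$.

Put $\sigma=d/(12MK)$. Writing $x=y/\sqrt d$, define
$$\nu_p(dy)\propto\exp\Big(-\frac{|y|^2}4-\sigma\big(2M|x|^K+p(x)\big)\Big)\mathbf 1_{|x|\le1}\,dy.$$
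Let $\langle\cdot\rangle_p$ denote expectation under $\nu_p$, with $x'$ an independent copy of $x$.

On $\Omega$, the law $\nu_p$ is symmetric, is $\frac12$-strongly log-concave, and belongs to $\mathcal L_d$. By (F3),
$$\big\langle(x\cdot x')^K\big\rangle_p\le(2K/d)^{K/2}\le d^{-K/4}. \tag{13}$$

Along each ray, the derivative of the potential with respect to $\log|x|$ is at most $d/2+3\sigma MK=3d/4$. Hence $|x|$ stochastically dominates the $\mathrm{Beta}(d/4,1)$ law, and
$$\langle|x|^{2K}\rangle_p\ge\tfrac34,\qquad \langle1-|x|\rangle_p\le4/d. \tag{14}$$

**Step 2: many separated targets.** Gaussian integration by parts in the coefficients of $p$ gives
$$\mathbb E\langle-p\rangle_p=\sigma\,\mathbb E\Big[\langle|x|^{2K}\rangle_p-\big\langle(x\cdot x')^K\big\rangle_p\Big]\ge\sigma/2.$$
Here the bracket is a sum of variances, so it is always nonnegative. On $\Omega$ it is at least $3/4-1/d$, by (13) and (14).

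Let $\mathcal G=\Omega\cap\{\langle p\rangle_p\le-\sigma/4\}$. Since $|p|\le Z$ on the unit ball,
$$\sigma/2\le\sigma/4+M\,\mathbb P(\mathcal G)+Me^{-d/2}.$$
As $\sigma/M=1/(12C_1^2K\log K)$, this implies $\mathbb P(\mathcal G)\ge1/d$.

For a fixed $q\in\mathcal G$, the variable $\langle p\rangle_q$ is a centered Gaussian with variance at most $d^{-K/4}$, by (13). Since $\sigma^2\ge128$,
$$\mathbb P\big(\langle p\rangle_q\le-\sigma/8\big)\le\exp(-d^{K/4}).$$
We can therefore choose $p_1,\dots,p_\ell\in\mathcal G$ successively, with $\log\ell\ge d^{K/4}/2$, so that
$$\langle p_j\rangle_{p_i}-\langle p_j\rangle_{p_j}\ge\sigma/8\qquad\text{for } i<j.$$

On $\Omega$, project $x$ and $x'$ radially onto the unit sphere and use the bound on tangential derivatives. This gives
$$|p(x)-p(x')|\le2M\sqrt K\,|x-x'|+3MK\,(2-|x|-|x'|).$$
Integrate this inequality for $p_j$ against an optimal coupling of $\nu_{p_i}$ and $\nu_{p_j}$. By (14),
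$$\frac\sigma8\le\frac{2M\sqrt K}{\sqrt d}\,W_2(\nu_{p_i},\nu_{p_j})+\frac{24MK}d.$$
The last term is at most $\sigma/16$, because $K^2\log K=o(d)$. Consequently,
$$\|T_{\nu_{p_i}}-T_{\nu_{p_j}}\|\ge W_2(\nu_{p_i},\nu_{p_j})\ge\frac{c\sqrt d}{K^{3/2}\log K}. \tag{15}$$

**Step 3: Fano's inequality.** Any two of these potentials differ by at most $2\sigma M$. The corresponding Kullback–Leibler divergences are therefore at most $4\sigma M\le d$. Since $\log\ell\ge4nd$, Fano's inequality shows that any procedure using $n$ samples misidentifies a uniformly chosen index with probability at least $1/2$. Together with (15) and $K\le C\kappa$, this proves the bound for both losses.

For the oracle model, rescale all targets by $2^{-1/2}$. They are centered and satisfy $\Sigma\preceq I$ by (F3). By (14), $\operatorname{tr}\Sigma\in[d/2-4,\,d/2]$. Multiplying two densities by the same Gaussian factor does not change the difference of their potentials. So each call to (2) has divergence at most $d$, whatever the query. By the chain rule, the whole transcript has divergence at most $nd$, and the same application of Fano's inequality concludes. ∎
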